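\documentclass[11pt]{amsart}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Lop}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\title[A short proof of rigidity for self-shrinkers]{A short proof of rigidity for complete self-shrinkers with constant $S$ and $f_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X:M^4\to\R^5$ be a complete self-shrinker whose shape operator $h$ has
constant traces $S=\tr h^2$ and $f_3=\tr h^3$. Cheng, Li and Wei proved that
its image is a hyperplane, a round sphere or a generalized cylinder. We give a
short proof from Simons' identity and Omori's maximum principle. It needs no
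second gap theorem, no estimate of $\nabla^2h$ and no case analysis of repeated
principal curvatures. We also include brief proofs of their two companion
theorems in arbitrary dimension.
\end{abstract}
\maketitle

\section{Introduction and main results}

All hypersurfaces in this note are immersed, connected and without boundary.
A self-shrinker is a hypersurface $X:M^n\to\R^{n+1}$ whose mean curvature $H$
and unit normal $N$ are related by
\begin{equation}\label{shrinker}
 H+\langle X,N\rangle=0.
\end{equation}
Such hypersurfaces describe blow-ups of the mean curvature flow
\cite{Huisken,CM}. We call $X$ \emph{standard} if an orthogonal transformation
carries $X(M)$ onto a hyperplane through the origin or onto
$S^k(\sqrt k)\times\R^{n-k}$ with $1\le k\le n$. For the shape operator $h$,
with eigenvalues $\lambda_1,\dots,\lambda_n$, put
\[
 S=\sum_i\lambda_i^2,\qquad f_r=\sum_i\lambda_i^r.
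\]

It is conjectured that every complete self-shrinker with constant $S$ is
standard. Gap theorems in this direction are due to Cao--Li \cite{CaoLi} and
Cheng--Wei \cite{CW} under polynomial volume growth, and to Cheng--Peng
\cite{CP} and Cheng--Wei--Yano \cite{CWY} without it. Cheng--Ogata \cite{CO}
settled the case $n=2$. The case $n=3$ was treated by Cheng--Z.~Li--Wei
\cite{CLWf3} when $f_3$ is constant, and by Fu--Yang \cite{FY} and Guan--Zhao
\cite{GZ} in general. Our purpose is to give a simpler proof of the following
theorem of Cheng--F.~Li--Wei, which assumes neither properness nor a volume
bound.

\begin{theorem}[{\cite[Theorem~1.1]{CLW}}]\label{thm:four}
A complete self-shrinker $X:M^4\to\R^5$ with constant $S$ and $f_3$ has
$S\in\{0,1\}$ and is standard.
\end{theorem}

The problem is to exclude $S>1$. As in \cite{CLW}, we show that $|X|$ is
unbounded and then study a limit of $h$ and $\nabla h$ at infinity, where one
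direction drops out. This reduction was used earlier in \cite{FY,GZ}, and the
trace relations that we apply to the limit appear in \cite{CLWf3}. The proof in
\cite{CLW} constructs the limit with the Bochner formula for $|\nabla^2h|^2$.
It then distinguishes repeated from distinct principal curvatures, and
$f_3=0$ from $f_3\ne0$. It concludes by means of the gap $S>3$, which requires
a separate study of $\sup f_4$.

Two observations remove all of these steps. First, the points going to infinity
can be chosen so that $\nabla^2H$ is asymptotically nonnegative \emph{and} the
drift $\langle X,\nabla H\rangle$ tends to zero. The equation for $H$ then bounds
$\nabla^2H$. Moreover, the argument of \cite[Proposition~3.1]{CLW} for
$\inf H<0$ now works at infinity and gives $H<0$ in the limit. Second, if the
normal is chosen so that $f_3\ge0$, this sign forces
$\sum\lambda_ih_{ijk}^2<0$. But Simons' identity says that the same sum equals
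$\frac12(S-1)f_3$.

For completeness we also prove the two other theorems of \cite{CLW}.
Neither is used for Theorem~\ref{thm:four}. Let $W(r)$ be the integral of
$e^{-|X|^2/2}$ over the intrinsic ball $B_r$ about a fixed point.

\begin{theorem}[{\cite[Theorems~1.3 and~1.5]{CLW}}]\label{thm:all}
A complete self-shrinker $X:M^n\to\R^{n+1}$ with constant $S$ and $f_3$ has
$S\in\{0,1\}$ and is standard under either of the following conditions:
\begin{enumerate}
\item[(a)] $\limsup_{r\to\infty}r^{-1}\log W(r)=0$, as is the case when
$\operatorname{Vol}(B_r)$ grows sub-exponentially;
\item[(b)] $S\le3+1/\sqrt n$.
\end{enumerate}
\end{theorem}

The proof of (a) is that of \cite{CLW}, condensed. For (b) we rederive their two
main inequalities and finish with a single application of Cauchy--Schwarz,
which makes the classifications for $n=2,3$ unnecessary.

Section~\ref{sec:prelim} contains the identities and the maximum principle.
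Theorem~\ref{thm:four} is proved in Section~\ref{sec:four}, and
Theorem~\ref{thm:all} in Section~\ref{sec:all}.

\section{Preliminaries and notation}\label{sec:prelim}

From now on $X:M^n\to\R^{n+1}$ is a complete self-shrinker with constant $S$
and $f_3$. If $X$ is one-sided, we work on its two-sided double cover, where
constancy of $f_3$ is to be understood. This preserves completeness and the
image, and at most doubles $W$. We choose $N$ so that
\[
 f_3\ge0.
\]

\subsection{Notation and basic identities}
Our sign convention is $dN=-dX\circ h$. Symmetric two-tensors are identified
with endomorphisms, and $I$ is the identity. Components $h_{ijk}$ of $\nabla h$
are taken in an orthonormal frame, which diagonalizes $h$ whenever the
$\lambda_i$ appear. They are fully symmetric by the Codazzi equations.
By \eqref{shrinker}, $X=X^\top-HN$ with $X^\top$ tangential, and differentiation
gives
\begin{equation}\label{position}
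 \tfrac12\nabla^2|X|^2=I-Hh,\qquad \nabla H=hX^\top,\qquad
 \nabla^2H=\nabla_{X^\top}h+h-Hh^2.
\end{equation}
With $\Lop=\Delta-\nabla_{X^\top}$, Simons' identity
$\Delta h=\nabla^2H+Hh^2-Sh$ therefore yields
\begin{equation}\label{simons}
 \Lop h=(1-S)h,\qquad \Lop H=(1-S)H.
\end{equation}
Put $C=\sum_k\tr\bigl(h(\nabla_kh)^2\bigr)=\sum_{i,j,k}\lambda_ih_{ijk}^2$.
The next two lemmas are well known; see \cite{CP,CWY}.

\begin{lemma}\label{lem:identities}
At every point,
\begin{align}
 \tr(h\nabla_kh)&=0, & \tr(h^2\nabla_kh)&=0,\label{traces}\\
 |\nabla h|^2&=S(S-1), & 2C&=(S-1)f_3,\label{norms}\\
 \tr(h\nabla^2H)&=S-Hf_3, & \tr(h^2\nabla^2H)&=f_3-Hf_4.\label{moments}
\end{align}
\end{lemma}
\begin{proof}
The first line is $\nabla S=\nabla f_3=0$. By \eqref{simons}, the second is
$\Lop S=\Lop f_3=0$. The third follows from the first and \eqref{position}.
\end{proof}

\begin{lemma}\label{lem:standard}
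If $S\le1$, then $S\in\{0,1\}$ and $X$ is standard.
\end{lemma}
\begin{proof}
By \eqref{norms}, $S\in\{0,1\}$ and $\nabla h=0$. Thus \eqref{position} gives
$hX^\top=0$ and $h=Hh^2$. If $h=0$, then $N$ is constant and $X(M)\subset N^\perp$.
Otherwise the nonzero $\lambda_i$ equal $1/H$, and their number is $k=H^2$.
The distribution $\ker h$ is parallel and the second fundamental form vanishes
on it, so it is a fixed $(n-k)$-dimensional subspace $E\subset\R^{n+1}$.
Since $X^\top\in E$ and $N\perp E$, the point $X=X^\top-HN$ lies in
$S^k(\sqrt k)\times E$. In both cases $X$ is a local isometry from a complete
manifold into a connected model, so it is onto.
\end{proof}

\subsection{Maximum principles}
By the Gauss equation, the sectional curvature of $M$ is at least $-S$.
Hence the following classical theorem applies.

\begin{theorem}[Omori \cite{Omori}]\label{thm:omori}
Let $u$ be a smooth function, bounded below, on a complete Riemannian manifold
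whose sectional curvature is bounded below. For each $\delta>0$ there is a point
at which $u\le\inf u+\delta$, $|\nabla u|\le\delta$ and $\nabla^2u\ge-\delta I$.
\end{theorem}

We deduce a variant of the Cheng--Peng principle \cite{CP} that controls the
Hessian, the drift and the size of $|X|$ together. Put $\phi=\log(1+|X|^2)$.

\begin{lemma}\label{lem:max}
Let $v$ be a bounded smooth function and $q_m$ any sequence in $M$. There are
points $p_m$ and a constant $K$ such that, at $p_m$,
\[
 v\le v(q_m)+\frac1m,\qquad |\phi-\phi(q_m)|\le Km,\qquad
 (1+|X|)|\nabla v|\le\frac Km,\qquad \nabla^2v\ge-\frac Km I.
\]
\end{lemma}
\begin{proof}
By \eqref{position},
\[
 \nabla\phi=\frac{2X^\top}{1+|X|^2},\qquad
 \nabla^2\phi=\frac{2(I-Hh)}{1+|X|^2}-d\phi\otimes d\phi,
\]
so $(1+|X|)|\nabla\phi|$ and $|\nabla^2\phi|$ are bounded on $M$. Fix $m$ and set
\[
 w=m^{-2}\bigl(\phi-\phi(q_m)\bigr)^2,\qquad
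 \Omega=\{v+w\le v(q_m)+1/m\}.
\]
On $\Omega$ we have $w\le2\sup|v|+1$. Hence, by the chain rule,
\begin{equation}\label{penalty}
 |\phi-\phi(q_m)|=O(m),\qquad (1+|X|)|\nabla w|+|\nabla^2w|=O(1/m)
 \qquad\text{on }\Omega,
\end{equation}
with constants independent of $m$. In particular $R_m=\sup_\Omega|X|$ is finite.
Let $p_m$ be the point given by Theorem~\ref{thm:omori} for $u=v+w$ and
$\delta=1/(m(1+R_m))$. Since $\inf u\le u(q_m)=v(q_m)$, it lies in $\Omega$.
At $p_m$ we thus have $(1+|X|)|\nabla u|\le1/m$ and $\nabla^2u\ge-I/m$.
Now use $v=u-w$ and \eqref{penalty}.
\end{proof}

\section{Proof of Theorem~\ref{thm:four}}\label{sec:four}

\subsection{A limiting configuration}
In this subsection $n$ is arbitrary.

\begin{proposition}\label{prop:limit}
Suppose that $S>1$. There is a sequence of points and orthonormal frames along
which $h$, $\nabla h$ and $\nabla^2H$ converge, with limits
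$\operatorname{diag}(\lambda_i)$, $(h_{ijk})$ and $Q$. These limits satisfy
the identities of Lemma~\ref{lem:identities}, and
\begin{equation}\label{limit}
 \sum_ih_{iik}=0,\qquad Q\ge0,\qquad \tr Q=(1-S)H,\qquad H<0.
\end{equation}
If $|X|$ is unbounded, we can also arrange that $\lambda_n=0$ and $h_{ijn}=0$
for all $i,j$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:max} to the bounded function $H$. If $|X|$ is bounded, take
any $q_m$. If it is unbounded, take $q_m$ with $\phi(q_m)\ge m^2$, so that
$\phi(p_m)\ge m^2-Km\to\infty$. At $p_m$, by \eqref{simons},
\[
 \nabla H\to0,\qquad \nabla^2H\ge-\frac KmI,\qquad
 \Delta H-(1-S)H=\langle X,\nabla H\rangle\to0.
\]
The matrices $\nabla^2H(p_m)$ are bounded below and have bounded trace, so they
are bounded. The norms of $h$ and $\nabla h$ are constant. Thus all three tensors
converge along a subsequence, and the first three assertions of \eqref{limit}
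hold. The identities of Lemma~\ref{lem:identities} pass to the limit.

If the limit had $H\ge0$, then $Q\ge0$ and $\tr Q=(1-S)H\le0$ would give $Q=0$ and
$H=0$. This contradicts $\tr(hQ)=S-Hf_3$. So $H<0$.

In the unbounded case, $|X^\top|^2=|X|^2-H^2\to\infty$ at $p_m$, and we take
frames with $e_n=X^\top/|X^\top|$. By \eqref{position},
\[
 he_n=\frac{\nabla H}{|X^\top|}\to0,\qquad
 \nabla_{e_n}h=\frac{\nabla^2H-h+Hh^2}{|X^\top|}\to0.
\]
Finally, one fixed orthogonal change of the frames, preserving $e_n$ in the
unbounded case, diagonalizes the limit of $h$.
\end{proof}

\subsection{The signs of the principal curvatures}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $n=4$. By Lemma~\ref{lem:standard}, it suffices to derive a contradiction
from $S>1$.

\smallskip\noindent\textit{Step 1. $|X|$ is unbounded.}
We follow \cite[Corollary~4.2]{CLW}, checking directly the case of Okumura's
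inequality \cite{Okumura} that is needed. Write $S=12c^2$ with $c>0$.
By Proposition~\ref{prop:limit}, $H<0$ at some point $p\in M$. At $p$ every
$\lambda_i$ is less than $3c$. Otherwise the other three would have sum less
than $-3c$, giving $S>9c^2+3c^2$. Therefore, at $p$,
\[
 0\ge\sum_{i=1}^4(\lambda_i+c)^2(\lambda_i-3c)=f_3-5c^2H-24c^3,
\]
and so the constant $f_3$ is less than $24c^3$.

Suppose that $|X|$ is bounded. Theorem~\ref{thm:omori} for $u=-|X|^2/2$ and
\eqref{position} give a point where $Hh\ge\frac12I$. There $h$ is definite, and
it is positive definite because $f_3\ge0$. The least principal curvature is
thus positive at this point and negative at $p$. By connectedness it vanishes
somewhere. At such a zero the other three principal curvatures are nonnegative,
and the power mean inequality gives $f_3\ge3(S/3)^{3/2}=24c^3$, a contradiction.

\smallskip\noindent\textit{Step 2. The limit at infinity has $C<0$.}
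By Step~1, we may take the limit in Proposition~\ref{prop:limit} with
$\lambda_4=0$ and $h_{ij4}=0$. Order the other eigenvalues as
$\lambda_1\le\lambda_2\le\lambda_3$. If $\lambda_2\ge0$, then $H<0$ gives
$-\lambda_1^3>(\lambda_2+\lambda_3)^3\ge\lambda_2^3+\lambda_3^3$, contrary to
$f_3\ge0$. So $\lambda_2<0$, and using $f_3\ge0$ again we obtain
\[
 \lambda_1\le\lambda_2<0<\lambda_3.
\]
By \eqref{traces} and \eqref{limit}, for each $k$,
\[
 0=\sum_i(\lambda_i-\lambda_1)(\lambda_i-\lambda_2)h_{iik}
  =(\lambda_3-\lambda_1)(\lambda_3-\lambda_2)h_{33k}.
\]
Hence $h_{33k}=0$, and then $h_{113}=-h_{223}$. A nonzero component $h_{ijk}$
therefore has no index $4$ and at most one index $3$. It follows that
\begin{align*}
 C&=\sum_{i,j,k\le2}\lambda_ih_{ijk}^2
     +\sum_{i,j\le2}(\lambda_i+\lambda_j+\lambda_3)h_{ij3}^2\\
  &=\sum_{i,j,k\le2}\lambda_ih_{ijk}^2+H\sum_{i,j\le2}h_{ij3}^2,
\end{align*}
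where the second equality uses $h_{113}^2=h_{223}^2$. The coefficients
$\lambda_1$, $\lambda_2$ and $H$ are negative, and $|\nabla h|^2=S(S-1)>0$.
Thus $C<0$. This contradicts $2C=(S-1)f_3\ge0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

By Lemma~\ref{lem:standard}, we again assume $S>1$ and seek a contradiction.

\begin{proof}[Proof under condition \textup{(a)}]
Let $\rho=e^{-|X|^2/2}$, and let $V=((S-1)h-f_3I)\nabla H$ be the vector field of
\cite[Lemma~5.1]{CLW}. The Codazzi equations and \eqref{position} give
$\Div(\rho h)=\rho(\nabla H-hX^\top)=0$. By \eqref{moments} and \eqref{simons},
\[
 \rho^{-1}\Div(\rho V)=(S-1)(S-Hf_3)-f_3(1-S)H=S(S-1).
\]
By \eqref{norms}, $|V|\le K$ for some $K>0$. Let $d$ be the distance from the
center of $B_r$. Integrating $\Div(\rho V)$ by parts against the compactly
supported Lipschitz function $\min\{1,(r+1-d)_+\}$, we get
\[
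 S(S-1)W(r)\le K\bigl(W(r+1)-W(r)\bigr)\qquad(r>0).
\]
So $W$ grows at least exponentially, contrary to (a).
\end{proof}

\begin{proof}[Proof under condition \textup{(b)}]
For $n=1$, constancy of $S$ gives $\nabla h=0$, contrary to \eqref{norms}.
Thus $n\ge2$ and $S<4$.

\smallskip\noindent\textit{Step 1. An upper bound for $f_4$}
(cf.\ \cite{CWY} and \cite[Proposition~2.1]{CLW}).
Put $A=\sum_{i,j,k}\lambda_i^2h_{ijk}^2$ and
$B=\sum_{i,j,k}\lambda_i\lambda_jh_{ijk}^2$. Differentiating \eqref{traces} gives
\[
 \sum_i\lambda_ih_{iikk}=-\sum_{i,j}h_{ijk}^2,\qquad
 \sum_k\lambda_k^2h_{kkii}=-2\sum_{j,k}\lambda_kh_{ijk}^2.
\]
Multiply the Ricci identity
$h_{iikk}-h_{kkii}=\lambda_i\lambda_k(\lambda_i-\lambda_k)$ by
$\lambda_i\lambda_k^2$ and sum. The result is $A-2B=Sf_4-f_3^2$.
By Cauchy--Schwarz and \eqref{norms},
\[
 A+2B=\frac13\sum_{i,j,k}(\lambda_i+\lambda_j+\lambda_k)^2h_{ijk}^2
 \ge\frac{3C^2}{|\nabla h|^2}=\frac{3(S-1)}{4S}f_3^2.
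\]
Since $8A+4B=3(A-2B)+5(A+2B)$, equation \eqref{simons} yields
\[
 \Lop f_4=4(1-S)f_4+8A+4B\ge(4-S)f_4-\frac{3(5-S)}{4S}f_3^2.
\]
Apply Lemma~\ref{lem:max} to $-f_4$, with $f_4(q_m)\to\sup f_4$. Then
$f_4(p_m)\to\sup f_4$ and $\limsup\Lop f_4(p_m)\le0$, so
\begin{equation}\label{f4}
 \sup f_4\le\frac{3(5-S)}{4S(4-S)}f_3^2.
\end{equation}

\smallskip\noindent\textit{Step 2. Comparison with the limiting configuration.}
Take the limit in Proposition~\ref{prop:limit} and put $x=-Hf_3\ge0$. As in
\cite[Proposition~3.2]{CLW}, $Q\ge0$ implies $(\tr hQ)^2\le\tr Q\,\tr(h^2Q)$.
By \eqref{moments} and \eqref{limit}, this reads
$(S+x)^2\le(S-1)(x+H^2f_4)$. Inserting \eqref{f4}, we find
\begin{equation}\label{gap}
 S^2+(S+1)x\le\frac{(S+5)(S-3)}{4S(4-S)}x^2.
\end{equation}
In particular $x>0$ and $S>3$. The matrix $J=I-(2H/S)h$ has $|J|^2=n$, so
\[
 S+\frac{2x}S=\tr(Jh^2)\le\sqrt{nf_4}\le\sqrt n\,S.
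\]
Thus $x\le\frac12S^2(\sqrt n-1)$. Condition (b) is equivalent to
$(S-3)(\sqrt n-1)\le4-S$. Dividing \eqref{gap} by $x$, we conclude that
\[
 S+1<\frac{(S+5)(S-3)}{4S(4-S)}x\le\frac{S(S+5)}8<\frac{9S}8,
\]
which is impossible for $S<4$.
\end{proof}

\end{document}
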